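\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Exp}{\mathrm{Exp}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{A Sharp Steady State Error Bound for Rank-based Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ parallel exponential servers of rate $n$, where the $i$-th shortest queue receives jobs at rate $n-a_i\sqrt n$. Banerjee, Budhiraja and Estevez proved that, for fixed $K$ and a fixed stable vector $a$, the stationary ranked queue lengths divided by $\sqrt n$ converge weakly to a vector $Y$ with independent exponential gaps. We show that, for every $K$, $n$ and stable $a$, the relative entropy of the \emph{unscaled} stationary vector with respect to $\lfloor \sqrt n\,Y\rfloor$ is at most
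\[
\frac{a_1^2+\dots+a_K^2}{6\,(\sqrt n-\max_i a_i)^2}.
\]
The constant $1/6$ is optimal. The interchange of limits therefore holds in total variation whenever $\sum_i a_i^2=o(n)$, however many servers there are and however close the system is to instability. For each fixed policy the total variation error is exactly of order $n^{-1/2}$. As a special case we answer a question of Banerjee, Budhiraja and Loeser on the steady state of marginal join-the-shortest-queue routing with $n$ servers. We also remove the stability assumption: for arbitrary $a$ we determine which gaps converge as $t\to\infty$, and prove the same bound for them up to a factor of $2$. This settles the critically loaded case, which had been left open. The proofs use optimal transport between the lattice and the continuum and need no mixing time estimates.
\end{abstract}

\section{Introduction}\label{intro}

Consider $K$ queues in parallel, each with its own exponential server of rate $n$. A dispatcher splits a Poisson stream of jobs so that the queue which is currently $i$-th shortest receives jobs at rate $n-a_i\sqrt n$. These rank-based policies were introduced by Banerjee, Budhiraja and Estevez \cite{BBE}. Their appeal is that all but a small fraction of the jobs can be routed without inspecting the queues. The main example is the \emph{marginal join-the-shortest-queue} (MJSQ) policy. There every queue has an arrival stream of rate $n-\alpha\sqrt n$, and one more stream, of rate $\beta\sqrt n$, joins the shortest queue.

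For fixed $K$ and $a=(a_1,\dots,a_K)$, it is shown in \cite{BBE} that the diffusion scaled gaps between the ranked queues converge to a reflected Brownian motion. This limit is positive recurrent exactly when all the sums $\theta_i=a_i+\dots+a_K$ are positive, and its stationary law is then $\bigotimes_i\Exp(\theta_i)$. The performance formulas of \cite{BBE} rest on an interchange of limits \cite[Theorem 3.6]{BBE}, which states that the scaled stationary gaps of the queuing system converge weakly to this product law. That theorem gives no rate and does not allow $K$ or $a$ to vary with $n$. The benefits of MJSQ, on the other hand, are greatest when $K$ and $\beta$ are large.

Later work has extended the process level limit. Atar and Ichiba \cite{AI} allow general service times. Atar and Wolansky \cite{AW} obtain a McKean--Vlasov limit for marginal power-of-choice routing with a growing number of servers. Closest to the present paper is the work of Banerjee, Budhiraja and Loeser \cite{BBL}, who study MJSQ with $K=n$ servers and obtain a reflected infinite Atlas model in the limit. They prove convergence of stationary laws for a modified ``system with pauses'', which is a Jackson network, and leave the same statement for the original system as an open problem \cite[Sections 1.2 and 1.3]{BBL}. Tightness is not enough for this problem, because the limit process has infinitely many stationary laws. Many-server stationary limits have also been found recently for policies that give priority to idle servers \cite{You} and for shortest-of-$d$ routing of all jobs \cite{Kal}. Neither class contains the marginal policies.

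In this work we replace the interchange of limits by an inequality that holds for all values of the parameters. Let $\pi^n$ be the stationary law of the ranked queue lengths, with no scaling. Let $Y$ have independent $\Exp(\theta_i)$ gaps, and let $\nu^n$ be the law of $\lfloor\sqrt n\,Y\rfloor$. Theorem \ref{main} states that the relative entropy satisfies
\begin{equation}\label{introbound}
H(\pi^n\,|\,\nu^n)\le \frac{|a|^2}{6(\sqrt n-\max_i a_i)^2}.
\end{equation}
The number of servers enters only through the Euclidean norm $|a|$, and the distance to instability does not enter at all. When $|a|^2=o(n)$, the two vectors can be coupled so that, with probability tending to one, all $K$ queue lengths agree exactly. Theorem \ref{sharp} shows that the constant $1/6$ cannot be lowered and that the resulting total variation rate $n^{-1/2}$ is exact for every fixed stable policy. It also shows that the condition $|a|^2=o(n)$ is necessary for random routing.

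The bound has several consequences. Corollary \ref{cor:bbl} solves the problem of \cite{BBL}, with a rate. Corollary \ref{cor:unif} shows that, for a class of policies which includes marginal power-of-choice, the diffusion predicts the length of a typical queue to within a bounded number of jobs, uniformly in $K$ and $n$. Finally, Theorem \ref{unstable} describes the long time behavior for every $a\in\RR^K$. In \cite[Theorem 3.7]{BBE} this was done for strictly overloaded MJSQ with fixed parameters. The same behavior was predicted there, in a time averaged sense, for the critical case $\beta=K\alpha$. We confirm this prediction without time averaging.

Error bounds for steady state diffusion approximations are usually proved by Stein's method (see, e.g., \cite{BD,Bra}), which requires derivative estimates for a Poisson equation. We use a different test function, namely the Kantorovich potential $g$ for quadratic transport between $\pi^n$ and the law of $\sqrt n\,Y$. The set of points sent to a lattice point $x$ lies in a box determined by the increments of $g$ at $x$. Estimating the mass of this box bounds $\log(\pi^n(x)/\nu^n(x))$ by the generator applied to $g$, plus the right side of \eqref{introbound}. The generator term has mean zero in stationarity.

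Two ingredients of this argument come from other fields. Enclosing a subdifferential in a box is the basic step of the discrete Alexandrov--Bakelman--Pucci method \cite{KT,Ham}, which is related to semi-discrete transport in \cite{PG}. Bounding an entropy through the Jacobian of a transport map is standard in the continuum \cite{CE}, and transport arguments give entropy bounds for discretized Langevin dynamics without using a spectral gap \cite{DMM}. The new step is the pointwise comparison with the queuing generator, including ties and empty queues (Lemma \ref{cell}).

As in \cite{BBE,BBL}, we assume exponential interarrival and service times. For MJSQ our total variation bound is informative only when $\beta$ is small compared with $\sqrt n$, so it does not reach the full join-the-shortest-queue policy.

\subsection{Setting and Notation}
We write $[K]=\{1,\dots,K\}$, $\one=(1,\dots,1)$, and $e_i$ for the standard basis vectors. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $\lfloor\cdot\rfloor$ acts coordinatewise. Let
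\[
\WW\doteq\{y\in\RR^K:0\le y_1\le\dots\le y_K\},\qquad \St\doteq\WW\cap\ZZ^K .
\]
The gaps of $y$ are $z_i(y)\doteq y_i-y_{i-1}$, where $y_0=0$. The law $\Exp(\theta)$ has mean $1/\theta$, and $E_1,E_2,\dots$ are independent $\Exp(1)$ variables.

For probability measures we write $\mu(f)=\int f\,d\mu$, $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$ and $H(\mu|\nu)=\mu(\log\frac{d\mu}{d\nu})$. Recall that $H(\cdot|\nu)$ is lower semicontinuous with tight sublevel sets, that $\|\mu-\nu\|_{\TV}^2\le H(\mu|\nu)/2$ (Pinsker's inequality), and that
\begin{equation}\label{DV}
\mu(f)\le H(\mu|\nu)+\log\nu(e^f).
\end{equation}

\section{Model description}\label{model}

Fix $K\in\NN$ and $a\in\RR^K$. Put $a_*\doteq\max(0,a_1,\dots,a_K)$ and assume throughout that $n>a_*^2$, so that all arrival rates are positive. Let $X^n(t)\in\St$ be the vector of ranked queue lengths at time $t$, and let $Z^n_i(t)\doteq z_i(X^n(t))$. Define
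\[
\eps_i\doteq\frac{a_i}{\sqrt n},\qquad \lambda_i\doteq1-\eps_i,\qquad \delta\doteq\frac{a_*}{\sqrt n}<1 .
\]

A \emph{block} of $x\in\St$ is a maximal interval $B=\{l,\dots,r\}$ of indices on which $x$ is constant. An arrival to any queue in $B$ moves the ranked state to $x+e_r$, and a departure moves it to $x-e_l$. For $g:\St\to\RR$ put
\begin{equation}\label{ud}
u_B\doteq g(x+e_r)-g(x),\qquad
d_B\doteq\begin{cases}g(x-e_l)-g(x),&x_l>0,\\0,&x_l=0.\end{cases}
\end{equation}
Then the slowed down process $X^n(\cdot/n)$ is a Markov chain with generator
\begin{equation}\label{gen}
\cll g(x)=\sum_{B\text{ block of }x}\ \sum_{i\in B}(\lambda_iu_B+d_B).
\end{equation}
It is irreducible, and its total jump rate is at most $\Lambda\doteq K+\sum_i\lambda_i$. All proofs use this time scale.

We record the drift of the chain. Let $L_{K+1}\doteq0$ and
\[
L_i(x)\doteq 1_{\{z_i(x)=0\}}\Big(\sum_{j<i:\,x_j=x_i}\lambda_j+\#\{j\ge i:x_j=x_i\}\Big),\qquad i\in[K].
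\]
In particular $L_1$ is the number of empty queues. When $z_i(x)=0$, every arrival to the block of $i$ increases $x_i+\dots+x_K$, and no departure from that block decreases it. Hence $\cll(\sum_{j\ge i}x_j)=-\sum_{j\ge i}\eps_j+L_i$, that is,
\begin{equation}\label{drift}
\cll x_i=-\eps_i+L_i-L_{i+1}.
\end{equation}

For a chain with bounded rates $q(x,x')$ and stationary law $\pi$, we have $\pi(\cll f)=0$ whenever $\sum_{x,x'}\pi(x)q(x,x')|f(x')-f(x)|<\infty$. This follows by truncating $f$ and using dominated convergence. Taking $f=\sum_ix_i$ and $f=\sum_ix_i(x_i+1)/2$, we see that a stationary law of \eqref{gen} with finite mean satisfies
\begin{equation}\label{identities}
\pi(L_1)=\sum_i\eps_i,\qquad \pi(\eps\cdot x)=K-\sum_i\eps_i .
\end{equation}

\section{Main Results}\label{results}

All the bounds below are expressed through the quantity
\begin{equation}\label{Ddef}
D\doteq\frac{|a|^2}{6(\sqrt n-a_*)^2}=\frac{|\eps|^2}{6(1-\delta)^2}.
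\end{equation}

\subsection{Steady State Approximation and Its Sharpness}

The stability condition of \cite{BBE} is
\begin{equation}\label{stab}
\theta_i\doteq\sum_{j=i}^Ka_j>0\qquad\text{for all }i\in[K].
\end{equation}
Under \eqref{stab} define $Y^n_i\doteq\sqrt n\sum_{j\le i}E_j/\theta_j$. This is the stationary ranked diffusion of \cite{BBE}, measured in jobs. Since $a\cdot y=\sum_i\theta_iz_i(y)$, the vector $Y^n$ has a density $\rho$ on $\WW$ proportional to $e^{-\eps\cdot y}$. Let $\nu^n$ be the law of $\lfloor Y^n\rfloor$.

\begin{theorem}\label{main}
Suppose that \eqref{stab} holds. Then $X^n$ is positive recurrent, and its stationary law $\pi^n$ satisfies
\begin{equation}\label{mainbound}
H(\pi^n|\nu^n)\le D,\qquad\qquad \|\pi^n-\nu^n\|_{\TV}\le\frac{|a|}{\sqrt{12}\,(\sqrt n-a_*)} .
\end{equation}
Moreover, if $X^n(0)=x^0$ and $\tau$ is an independent exponential time with mean $T$, then
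\begin{equation}\label{finiteT}
H\big(\mathrm{Law}(X^n(\tau))\,\big|\,\nu^n\big)\le D+\frac{\EE|Y^n-x^0-\frac12\one|^2}{2nT}.
\end{equation}
\end{theorem}

For fixed $K$ and $a$, \eqref{mainbound} implies \cite[Theorem 3.6]{BBE}. The next result shows that the bound is sharp in three respects.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item[(i)] For every $h>0$ there are systems satisfying \eqref{stab}, with $n\to\infty$ and $|a|_\infty$ bounded, along which $H(\pi^n|\nu^n)$ and $D$ both converge to $h$. Thus the constant $1/6$ in \eqref{Ddef} is optimal.
\item[(ii)] For every fixed $K$ and $a$ satisfying \eqref{stab}, $\ \liminf_{n\to\infty}\sqrt n\,\|\pi^n-\nu^n\|_{\TV}>0$.
\item[(iii)] If $a_1=\dots=a_K>0$, then $\|\pi^n-\nu^n\|_{\TV}\ge |a|^2/(|a|^2+16n)$. So for random routing the distance tends to $0$ if and only if $|a|^2/n\to0$.
\end{enumerate}
\end{theorem}

\subsection{Load balancing performance in large systems}

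Write $X^n(\infty)$ for a vector with law $\pi^n$, and $Z^n(\infty)$ for its gaps. An entropy bound also controls unbounded performance measures.

\begin{proposition}\label{means}
Suppose that \eqref{stab} holds. Let $F:\WW\to\RR$ satisfy
\[
|F(y)-F(y')|\le\min\Big\{M|y-y'|_\infty,\ \sum_i\kappa_i|z_i(y)-z_i(y')|\Big\},\qquad y,y'\in\WW,
\]
and put $c_i\doteq\kappa_i/\theta_i$. Then
\[
|\EE F(X^n(\infty))-\EE F(Y^n)|\le M+\sqrt n\,\big(2|c|\sqrt D+|c|_\infty D\big).
\]
\end{proposition}

The MJSQ policy has $a_1=\alpha-\beta$ and $a_i=\alpha$ for $i\ge2$, with $\alpha,\beta>0$. It satisfies \eqref{stab} when $\beta<K\alpha$, and $|a|^2\le K\alpha^2+\beta^2$. Hence $D\to0$ as soon as $K\alpha^2+\beta^2=o(n)$, with no lower bound needed on the slack $K\alpha-\beta$. The regime of \cite{BBL} is one instance.

\begin{corollary}\label{cor:bbl}
Fix $\alpha>\beta>0$ and let $K=n$. Suppose that each queue receives jobs at rate $n-\alpha/\sqrt n$ and that the shortest queue receives an extra stream of rate $\beta\sqrt n$. Then $\|\pi^n-\nu^n\|_{\TV}\le(\beta+o(1))/\sqrt{12n}$, and in the product topology of $\RR_+^\infty$
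\[
n^{-1/2}Z^n(\infty)\ \Rightarrow\ \Exp(\alpha-\beta)\otimes\Exp(\alpha)\otimes\Exp(\alpha)\otimes\cdots .
\]
Furthermore,
\begin{gather*}
\EE X^n_1(\infty)=\frac{\sqrt n}{\alpha-\beta}+O(1),\qquad
\frac1n\sum_{i=1}^n\EE X_i^n(\infty)=\frac{n^{3/2}}{\alpha}+\frac{\beta\sqrt n}{\alpha(\alpha-\beta)}+O(1),\\
\EE\big(X^n_n(\infty)-X^n_1(\infty)\big)=\frac{n^{3/2}}{\alpha}\sum_{j=1}^{n-1}\frac1j+O(n).
\end{gather*}
\end{corollary}

Even when $D$ is large, the bound determines the law of a typical queue.

\begin{corollary}\label{cor:unif}
Suppose that $|a|_\infty\le A$ and $\theta_i\ge\gamma(K-i+1)$ for all $i$, where $\gamma>0$. Then for every $K$, every $n\ge4A^2$ and every $1$-Lipschitz $f:\RR_+\to\RR$,
\[
\Big|\frac1K\sum_{i=1}^K\EE f(X_i^n(\infty))-\frac1K\sum_{i=1}^K\EE f(Y_i^n)\Big|\le1+\frac{2A}{\gamma}.
\]
\end{corollary}

As an example, take the marginal power-of-choice scheme proposed in \cite{BBE}. Each queue has its own stream of rate $n-\alpha\sqrt n$. Jobs from a further stream of rate $K\beta\sqrt n$, where $0<\beta<\alpha$, join the shortest of $d$ queues sampled with replacement. With $s=(K-i+1)/K$ we have $\theta_i=K(\alpha s-\beta s^d)$, so Corollary \ref{cor:unif} applies with $A=\max(\alpha,d\beta)$ and $\gamma=\alpha-\beta$. The stationary mean queue length per server is therefore
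\[
\frac{\sqrt n}{K}\sum_{j=1}^K\frac{1}{\alpha-\beta(j/K)^{d-1}}+O(1),
\]
where the error is bounded uniformly in $K$ and $n\ge 4A^2$.

\subsection{Critical and Overloaded Systems: Long Time Behavior}

Now let $a\in\RR^K$ be arbitrary. Let $v$ be the Euclidean projection of $-a$ onto the cone $\WW$, and set $\theta_i^\circ\doteq\sum_{j\ge i}(a_j+v_j)$. Since $(a+v)\cdot y=\sum_i\theta^\circ_iz_i(y)$, the projection is characterized by
\begin{equation}\label{KKT}
v\in\WW,\qquad\theta^\circ_i\ge0,\qquad\theta_i^\circ z_i(v)=0,\qquad i\in[K].
\end{equation}
Put $I\doteq\{i:\theta_i^\circ>0\}$. Note that $I=[K]$ if and only if \eqref{stab} holds.

Let $Y^{n,\circ}$ have independent gaps, the $i$-th being $\sqrt nE_i/\theta^\circ_i$ for $i\in I$ and uniform on $[0,1)$ for $i\notin I$. The uniform gaps serve only to randomize the rounding. Let $\nu^n_I$ be the law of $(z_i(\lfloor Y^{n,\circ}\rfloor))_{i\in I}$.

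\begin{theorem}\label{unstable}
For every $K$, $a\in\RR^K$, $n>a_*^2$ and initial state, the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] For $i\notin I$, $Z_i^n(t)\to\infty$ in probability.
\item[(ii)] The law of $(Z^n_i(t))_{i\in I}$ converges in total variation to a law $\pi^n_I$ which does not depend on the initial state, and $H(\pi^n_I|\nu^n_I)\le2D$.
\end{enumerate}
\end{theorem}

For MJSQ with $\beta\ge K\alpha\ge0$ and $\beta>0$, \eqref{KKT} gives $v=(\beta/K-\alpha)\one$, $I=\{2,\dots,K\}$ and $\theta^\circ_i=(K-i+1)\beta/K$ for $i\in I$. Thus, as $n\to\infty$ with $K,\alpha,\beta$ fixed, the long time law of $n^{-1/2}(Z_2^n,\dots,Z^n_K)$ converges to $\bigotimes_{i=2}^K\Exp((K-i+1)\beta/K)$. For $\beta>K\alpha$ this is \cite[Theorem 3.7]{BBE}. The case $\beta=K\alpha$ is the one left open there.

\subsection{Organization}
Section \ref{secmain} proves Theorem \ref{main}, and Section \ref{secsharp} proves Theorem \ref{sharp}. Proposition \ref{means} and its corollaries are proved in Section \ref{secmeans}. Section \ref{secunstable} proves Theorem \ref{unstable}.

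\section{Relative entropy of the stationary distribution}\label{secmain}

We begin with two deterministic lemmas, neither of which uses \eqref{stab}. For an interval $B=\{l,\dots,r\}$ let $\Delta_B\doteq\{0\le t_l\le\dots\le t_r\le1\}$. If $f\in C^1[0,1]$ and $f(0)=f(1)=0$, then the vector field $(f(t_i))_{i\in B}$ is tangent to every face of $\Delta_B$. So, when $t$ has density proportional to $e^{-\xi\cdot t}$ on $\Delta_B$, the divergence theorem gives
\begin{equation}\label{ibp}
\sum_{i\in B}\EE f'(t_i)=\sum_{i\in B}\xi_i\,\EE f(t_i).
\end{equation}
Write $\eps_B=(\eps_i)_{i\in B}$ and
\[
\psi_B(w)\doteq\log\int_{\Delta_B}\exp\Big(w\sum_{i\in B}\eps_i(1-t_i)\Big)dt .
\]

\begin{lemma}\label{block}
If $B$ has $m$ elements, then for all $w>0$,
\[
G_B(w)\doteq m(\log w-w+1)+\psi_B(w)-\psi_B(1)\le\frac{|\eps_B|^2}{6(1-\delta)^2}.
\]
\end{lemma}

\begin{proof}
Let $W\doteq1/(1-\delta)\ge1$, and let $\EE_w$ denote expectation under the density proportional to $e^{-w\eps_B\cdot t}$ on $\Delta_B$. Then $\psi_B'(w)=\sum_{i\in B}\eps_i\EE_w(1-t_i)\le m\delta$. Hence $G_B'(w)\le m(1/w-1+\delta)\le0$ for $w\ge W$, and it suffices to consider $w\in(0,W]$.

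Apply \eqref{ibp} with $f(t)=(1-t)-(1-t)^3$, which takes values in $[0,1]$. This gives
\[
3\sum_{i\in B}\EE_w(1-t_i)^2=m+w\sum_{i\in B}\eps_i\EE_wf(t_i)\le m(1+W\delta)=mW .
\]
By the Cauchy--Schwarz inequality, $|\psi'_B|\le|\eps_B|\sqrt{mW/3}$ on $(0,W]$. On the same interval,
$w-1-\log w=\int_1^w\frac{s-1}{s}\,ds\ge\frac{(w-1)^2}{2W}$. Therefore
\[
G_B(w)\le|w-1|\,|\eps_B|\sqrt{\frac{mW}3}-\frac{m(w-1)^2}{2W}\le\frac{|\eps_B|^2W^2}{6}.\qedhere
\]
\end{proof}

Let $c(x,y)\doteq\frac12|y-x-\frac12\one|^2$. For $g:\St\to\RR$ and $x\in\St$ define
\begin{align*}
C_g(x)&\doteq\{y\in\WW:\ c(x,y)+g(x)\le c(x',y)+g(x')\text{ for all }x'\in\St\},\\
Q(x)&\doteq\{y\in\WW:\ \lfloor y\rfloor=x\}.
\end{align*}
The next lemma is the key estimate.

\begin{lemma}\label{cell}
For every $g:\St\to\RR$ and $x\in\St$,
\[
\int_{C_g(x)}e^{-\eps\cdot y}\,dy\le e^{\cll g(x)+D}\int_{Q(x)}e^{-\eps\cdot y}\,dy .
\]
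\end{lemma}

\begin{proof}
Let $y\in C_g(x)$, and let $B=\{l,\dots,r\}$ be a block of $x$, with $u_B,d_B$ as in \eqref{ud}. We have
\[
c(x+e_r,y)-c(x,y)=1-(y_r-x_r),\qquad c(x-e_l,y)-c(x,y)=y_l-x_l .
\]
The choice $x'=x+e_r$ thus gives $y_r-x_r\le1+u_B$. If $x_l>0$, the choice $x'=x-e_l$ gives $y_l-x_l\ge-d_B$. If $x_l=0$, this last inequality holds because $y_l\ge0$ and $d_B=0$. Since $y$ is ordered and $x$ is constant on $B$,
\begin{equation}\label{box}
-d_B\le y_l-x_l\le\dots\le y_r-x_r\le1+u_B .
\end{equation}
So $C_g(x)$ is contained in the product over blocks of the simplices \eqref{box}. With all $u_B$ and $d_B$ replaced by $0$, this product equals $Q(x)$ up to a null set.

Put $w_B\doteq1+u_B+d_B$. If some $w_B\le0$, then $C_g(x)$ is null and there is nothing to prove. Otherwise substitute $y_i=x_i+1+u_B-w_B(1-t_i)$ with $t\in\Delta_B$. The integral of $\exp(-\sum_{i\in B}\eps_iy_i)$ over \eqref{box} has logarithm
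\[
-\sum_{i\in B}\eps_i(x_i+1+u_B)+|B|\log w_B+\psi_B(w_B),
\]
where $|B|$ is the size of the block. Subtracting the value at $u_B=d_B=0$ leaves
\[
-u_B\sum_{i\in B}\eps_i+|B|\log w_B+\psi_B(w_B)-\psi_B(1)=\sum_{i\in B}(\lambda_iu_B+d_B)+G_B(w_B),
\]
where we used $\lambda_iu_B+d_B=w_B-1-\eps_iu_B$. Now sum over the blocks. The first terms add up to $\cll g(x)$ by \eqref{gen}, and the second terms add up to at most $D$ by Lemma \ref{block}.
\end{proof}

We will use Kantorovich duality in the following form, which is a special case of \cite[Theorem 5.10(iii)]{Vil}.

\begin{proposition}\label{kant}
Let $\mu$ be a probability measure on a set $S\subset\ZZ^K$ that charges every point of $S$, and let $Y$ be a random vector in $\RR^K$. Suppose that both have finite second moments. Let $\tilde c$ be continuous, with $0\le\tilde c(x,y)\le C(1+|x|^2+|y|^2)$ for some $C<\infty$. Then there are a coupling $(X,Y)$ with $X\sim\mu$ that minimizes $\EE\tilde c(X,Y)$, and a function $g\in L^1(\mu)$, such that almost surely
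\begin{equation}\label{contact}
\tilde c(X,Y)+g(X)\le\tilde c(x',Y)+g(x')\qquad\text{for all }x'\in S.
\end{equation}
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\mu=\mu_T$ be the law of $X^n(\tau)$. It charges every point of $\St$ by irreducibility, and it has finite moments because the jump rates are bounded. Apply Proposition \ref{kant} to $\mu$, $Y^n$ and $c$. Then $Y^n\in C_g(X)$ almost surely. Since $\rho$ is proportional to $e^{-\eps\cdot y}$, Lemma \ref{cell} gives
\[
\mu(x)\le\int_{C_g(x)}\rho\,dy\le e^{\cll g(x)+D}\,\nu^n(x),\qquad x\in\St .
\]

On the time scale of $\cll$ the mean of $\tau$ is $nT$. With $q$ denoting the jump rates of $\cll$, the resolvent equation reads
\[
\sum_{x\ne x'}\mu(x)q(x,x')-\mu(x')\sum_{x\ne x'}q(x',x)=\frac{\mu(x')-1_{\{x'=x^0\}}}{nT}.
\]
In particular the first sum is at most $(\Lambda+1/(nT))\mu(x')$. As $g\in L^1(\mu)$, we may multiply by $g(x')$ and sum over $x'$, all series being absolutely convergent. Using \eqref{contact} with $x'=x^0$, and $c\ge0$, we obtain
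\begin{equation}\label{resolvent}
\mu(\cll g)=\frac{\EE g(X)-g(x^0)}{nT}\le\frac{\EE c(x^0,Y^n)}{nT}.
\end{equation}
Since $H(\mu|\nu^n)\le D+\mu(\cll g)$, this proves \eqref{finiteT}.

By \eqref{finiteT}, the family $\{\mu_T:T\ge1\}$ is tight. If the chain were not positive recurrent, then $\mu_T(x)$ would tend to $0$ for every $x$ as $T\to\infty$. So the chain is positive recurrent and $\mu_T\to\pi^n$. Lower semicontinuity gives $H(\pi^n|\nu^n)\le D$, and Pinsker's inequality completes the proof. \qed

\medskip
Since $\nu^n$ has a finite exponential moment, \eqref{DV} shows that $\pi^n$ has a finite mean. Hence \eqref{identities} holds for $\pi^n$.

\section{Lower bounds}\label{secsharp}

\noindent\textbf{Proof of Theorem \ref{sharp}(i).}
Let $\gamma\doteq\sqrt{18h}$ and $K\doteq n+n^3$. Set $a_i\doteq\gamma(1-i/n)$ for $i\le n$, and give the remaining $a_i$ the common value for which $\theta_1=n^{3/2}$. For large $n$ this value lies in $(0,n^{-3/2}]$. Hence \eqref{stab} holds, $|a|^2/n\to\gamma^2/3$, and $D\to\gamma^2/18=h$.

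We compare the number $L_1$ of empty queues under the two laws. By \eqref{identities}, $\pi^n(L_1)=n$. To find its law under $\nu^n$, note that uniformly in $i\le2n$, with $s=\min(i/n,1)$,
\[
\theta_i/\sqrt n=n-\gamma\sqrt n\,(s-s^2/2)+O(1).
\]
Fix $u\in\RR$ and let $k=\lceil n+u\sqrt n\rceil$. Since $\int_0^1(s-s^2/2)\,ds=1/3$, the variable $Y^n_k$ has mean $1+(u+\gamma/3)n^{-1/2}+O(1/n)$ and variance $(1+o(1))/n$. By Lyapunov's central limit theorem, $\sqrt n(Y^n_k-1)\Rightarrow N(u+\gamma/3,1)$. Now $L_1(\lfloor Y^n\rfloor)\ge k$ if and only if $Y_k^n<1$. Therefore
\[
R_n\doteq(L_1-n)/\sqrt n\ \Rightarrow\ N(-\gamma/3,1)\qquad\text{under }\nu^n .
\]

Since $\theta_i/\sqrt n\le n$ for all $i$, under $\nu^n$ the variable $L_1$ is stochastically smaller than a Poisson variable with mean $n$. Hence $\nu^n(e^{sR_n})$ is bounded in $n$ for each $s>0$. By uniform integrability,
\[
\log\nu^n(e^{\gamma R_n/3})\to-\frac{\gamma^2}9+\frac{\gamma^2}{18}=-h .
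\]
As $\pi^n(R_n)=0$, \eqref{DV} gives $\liminf_n H(\pi^n|\nu^n)\ge h$. Theorem \ref{main} gives the matching upper bound. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}(ii).}
Let $f(x)\doteq\eps\cdot x$, which is nonnegative on $\St$. By \eqref{identities}, $\pi^n(f)=K-\theta_1/\sqrt n$. On the other hand,
\[
f(\lfloor Y^n\rfloor)=E_1+\dots+E_K-\eps\cdot(Y^n-\lfloor Y^n\rfloor).
\]
Each $Y_i^n$ is $\sqrt n$ times a fixed variable with a density, so its fractional part is asymptotically uniform. It follows that $\sqrt n\,(\nu^n(f)-\pi^n(f))\to\theta_1/2$. The display also shows that $\sup_n\nu^n(e^{f/2})<\infty$.

Let $r\doteq d\pi^n/d\nu^n$. Young's inequality $s(r-1)\le(r\log r-r+1)+(e^s-1-s)$, applied with $\pm s$, shows that $s|r-1|\le(r\log r-r+1)+s^2e^s$ for $s\ge0$. Given $M,R>0$, use this with $s=Mf/\sqrt n$ on the set $\{f>R\}$. We get
\[
\sqrt n\,|\nu^n(f)-\pi^n(f)|\le2R\sqrt n\,\|\pi^n-\nu^n\|_{\TV}+\frac{nD}{M}+M\,\nu^n\big(f^2e^{Mf/\sqrt n}1_{\{f>R\}}\big).
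\]
Since $nD$ is bounded, we can choose first $M$ and then $R$ so that each of the last two terms is at most $\theta_1/8$ for large $n$. Then $\liminf_n\sqrt n\,\|\pi^n-\nu^n\|_{\TV}\ge\theta_1/(8R)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}(iii).}
Here $\eps_i=\delta$ for all $i$. Both $\pi^n$ and $\nu^n$ are laws of the order statistics of $K$ independent geometric variables, with ratios $1-\delta$ and $e^{-\delta}$ respectively. The means of these variables are $1/\delta-1$ and $1/(e^\delta-1)\ge1/\delta-1/2$, and both variances are at most $\delta^{-2}$.

So the two means of $S=\sum_ix_i$ differ by some $b\ge K/2$. Let $\bar s$ be their midpoint. By the Cauchy--Schwarz inequality,
\[
b^2\le2\|\pi^n-\nu^n\|_{\TV}\,(\pi^n+\nu^n)\big((S-\bar s)^2\big)\le\|\pi^n-\nu^n\|_{\TV}\,(4K\delta^{-2}+b^2).
\]
Thus $\|\pi^n-\nu^n\|_{\TV}\ge K\delta^2/(K\delta^2+16)$, and $K\delta^2=|a|^2/n$. The converse implication in the statement follows from Theorem \ref{main}. \qed

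\section{Steady state expectations}\label{secmeans}

We use the standard passage from exponential moments to expectations, as in \cite{BG}.

\medskip
\noindent\textbf{Proof of Proposition \ref{means}.}
Let $\tilde X$ have density $\rho(y)\,\pi^n(\lfloor y\rfloor)/\nu^n(\lfloor y\rfloor)$ on $\WW$. Then $\lfloor\tilde X\rfloor\sim\pi^n$, so $|\EE F(\tilde X)-\EE F(X^n(\infty))|\le M$. The relative entropy of $\tilde X$ with respect to $Y^n$ equals $H(\pi^n|\nu^n)\le D$.

If $f$ is $\ell$-Lipschitz on $\RR_+$ and $|s|\ell<1$, then by Jensen's inequality and symmetry,
\[
\EE e^{s(f(E_1)-\EE f(E_1))}\le\EE\cosh\big(s(f(E_1)-f(E_2))\big)\le\EE\cosh\big(s\ell(E_1-E_2)\big)=\frac1{1-s^2\ell^2}.
\]
As a function of $E_i$, the variable $F(Y^n)$ is Lipschitz with constant $\ell_i\doteq\sqrt n\,c_i$. We may assume that $\ell=(\ell_i)\neq0$. Integrating out $E_1,\dots,E_K$ one at a time, we get, for $0<s<1/|\ell|_\infty$,
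\[
\log\EE e^{\pm s(F(Y^n)-\EE F(Y^n))}\le-\sum_i\log(1-s^2\ell_i^2)\le\frac{s^2|\ell|^2}{1-s|\ell|_\infty}.
\]
By \eqref{DV}, $|\EE F(\tilde X)-\EE F(Y^n)|\le D/s+s|\ell|^2/(1-s|\ell|_\infty)$. With $1/s=|\ell|_\infty+|\ell|/\sqrt D$, the right side equals $2|\ell|\sqrt D+|\ell|_\infty D$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:bbl}.}
Here $a_1=\alpha/n-\beta$ and $a_i=\alpha/n$ for $i\ge2$. Thus $\theta_1=\alpha-\beta$, $\theta_i=\alpha(n-i+1)/n$ for $i\ge2$, and $nD\to\beta^2/6$. The total variation bound follows from Theorem \ref{main}. The weak convergence follows from this bound, because rounding changes each gap by less than $1$ and $\theta_i\to\alpha$ for each fixed $i\ge2$.

Apply Proposition \ref{means} to $F(y)=y_1$, for which $|c|=O(1)$, and to $F(y)=y_n-y_1$, for which $|c|=O(n)$. This gives the first and third expansions. The second identity in \eqref{identities} can be rewritten as
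\[
\frac1n\sum_i\EE X_i^n(\infty)=\frac{n^{3/2}}\alpha+\frac\beta\alpha\,\EE X_1^n(\infty)-\frac{\alpha-\beta}\alpha,
\]
which gives the remaining expansion. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:unif}.}
Apply Proposition \ref{means} to $F(y)=K^{-1}\sum_if(y_i)$, with $M=1$ and $\kappa_i=(K-i+1)/K$. Then $c_i\le1/(K\gamma)$ and $D\le2KA^2/(3n)$. The error is at most $1+(2\sqrt{2/3}+1/3)A/\gamma\le1+2A/\gamma$. \qed

\section{Stability of the gaps in the critical and overloaded regimes}\label{secunstable}

In this section we prove Theorem \ref{unstable}. We show that the queues separate into clusters which, in the limit, do not interact. Decompositions of this kind are known for Jackson networks \cite{GM} and for exclusion processes \cite{MMPW}. We first need a version of Theorem \ref{main} for a cluster that has left the origin.

Let $\WW^\circ\doteq\{y\in\RR^K:y_1\le\dots\le y_K\}$. The \emph{free system} is the chain on $\WW^\circ\cap\ZZ^K$ with generator \eqref{gen}, where now $d_B=g(x-e_l)-g(x)$ for every block. Lemma \ref{cell} holds for it, with $\WW^\circ$ and $\WW^\circ\cap\ZZ^K$ in place of $\WW$ and $\St$. The proof is the same, except that $x_l=0$ needs no separate treatment. Modulo translations by $\ZZ\one$, the free system is an irreducible chain on $\St^\circ\doteq\{x\in\WW^\circ\cap\ZZ^K:x_1=0\}$.

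\begin{proposition}\label{free}
Let $\sigma\doteq-K^{-1}\sum_i\eps_i$, and suppose that $\eta_i\doteq\sum_{j\ge i}(\eps_j+\sigma)>0$ for $2\le i\le K$. Let $Y$ have independent gaps, with $Y_1$ uniform on $[0,1)$ and $z_i(Y)\sim\Exp(\eta_i)$ for $i\ge2$. Let $\nu^\circ$ be the law of $\lfloor Y\rfloor$. Then the free chain on $\St^\circ$ has a stationary law $\pi^\circ$, and $H(\pi^\circ|\nu^\circ)\le2D$.
\end{proposition}

\begin{proof}
Let $\rho^\circ(y)\doteq(\prod_{i\ge2}\eta_i)\,e^{-(\eps+\sigma\one)\cdot y}$ on $\WW^\circ$. This function is invariant under translations along $\one$, and its restriction to $\{0\le y_1<1\}$ is the density of $Y$.

Let $\mu$ be the law of the chain on $\St^\circ$, started at $0$, at an independent exponential time with mean $T$. Apply Proposition \ref{kant} to $\mu$ and $Y$ with the cost $c^\circ(x,y)\doteq\min_{k\in\ZZ}c(x,y+k\one)$. Extend $g$ by $g(x+k\one)=g(x)$. Let $Y'=Y+k\one$, where $k$ is the smallest minimizer in $c^\circ(X,Y)$. By \eqref{contact}, $Y'\in C_g(X)$ almost surely. Also, for every $x$ and every Borel set $A\subset\WW^\circ$,
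\begin{equation}\label{dom}
\PP(X=x,\,Y'\in A)\le\sum_{k\in\ZZ}\PP(Y+k\one\in A)=\int_A\rho^\circ\,dy .
\end{equation}

For $s\in\RR$, the vector $Y+s\one$ has the same law as $Y$ modulo $\ZZ\one$. Optimality of the coupling therefore gives $\EE c(X,Y'+s\one)\ge\EE c(X,Y')$ for all $s$. Differentiating at $s=0$, we find that
\begin{equation}\label{center}
\EE F_X(Y')=0,\qquad\text{where }F_x(y)\doteq\sigma\sum_i\Big(y_i-x_i-\frac12\Big).
\end{equation}
For fixed $x$, the function $\rho^\circ e^{F_x}$ is a constant multiple of $e^{-\eps\cdot y}$. Jensen's inequality, \eqref{dom} and Lemma \ref{cell} now give
\begin{equation}\label{free1}
\mu(x)\,e^{\EE[F_x(Y')\mid X=x]}\le\int_{C_g(x)}\rho^\circ e^{F_x}\,dy\le e^{\cll g(x)+D}\int_{Q(x)}\rho^\circ e^{F_x}\,dy .
\end{equation}

Let $P_x$ be the probability measure on $Q(x)$ with density proportional to $e^{-\eps\cdot y}$, and write $t=y-x$. The last integral in \eqref{free1} equals $\nu^\circ(x)/P_x(e^{-F_x})$, which is at most $\nu^\circ(x)e^{P_x(F_x)}$ by Jensen's inequality. Applying \eqref{ibp} on each block with $f(t)=t(1-t)$,
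\[
P_x(F_x)=-\frac\sigma2\sum_i\eps_iP_x\big(t_i(1-t_i)\big)\le\frac{|\sigma|}8\sum_i|\eps_i|\le\frac{|\eps|^2}8\le D .
\]
Take logarithms in \eqref{free1}, integrate against $\mu$, and use \eqref{center}. This yields $H(\mu|\nu^\circ)\le2D+\mu(\cll g)$. As in \eqref{resolvent}, $\mu(\cll g)\le\EE c^\circ(0,Y)/T$. We conclude by letting $T\to\infty$, as in the proof of Theorem \ref{main}.
\end{proof}

We return to the original system with arbitrary $a$. Cut $[K]$ into intervals, called \emph{clusters}, by starting a new interval at each $i\notin I$. A cluster whose first index is not in $I$ is called \emph{free}. If $1\in I$, the first cluster is called \emph{anchored}.

By \eqref{KKT}, $v$ is constant on each cluster and vanishes on the anchored one. Set $\theta^\circ_{K+1}=0$. A cluster $\{l,\dots,r\}$ has $\theta^\circ_{r+1}=0$, so
\begin{equation}\label{clustersum}
\sum_{j=i}^r(a_j+v_j)=\theta_i^\circ,\qquad l\le i\le r .
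\end{equation}
Viewed as separate systems, the anchored cluster therefore satisfies \eqref{stab}. Each free cluster satisfies the hypothesis of Proposition \ref{free}, with $\sigma=v_l/\sqrt n$ and gap rates $\theta^\circ_i/\sqrt n$, $l<i\le r$.

\begin{lemma}\label{tight}
For every initial state, the family $\{(Z_i^n(t))_{i\in I}:t\ge0\}$ is tight.
\end{lemma}

\begin{proof}
Assume $I\ne\emptyset$. Let $\Pi$ be the orthogonal projection of $\RR^K$ that subtracts the cluster mean on each free cluster and acts as the identity on the anchored cluster. Put $V(x)\doteq|\Pi x|$. Since $\Pi x$ is an injective linear function of $(z_i(x))_{i\in I}$, the function $V$ is comparable to $\sum_{i\in I}z_i$ on $\WW$.

We have $\Pi v=0$, and $\Pi(a+v)=a+v$ by \eqref{clustersum}. Hence $\Pi x\cdot a=\sum_{i\in I}\theta_i^\circ z_i(x)$, and \eqref{drift} gives
\[
\Pi x\cdot\cll x=-\frac1{\sqrt n}\sum_{i\in I}\theta^\circ_iz_i(x)+\sum_{i=1}^KL_i(x)\,z_i(\Pi x).
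\]
For $i\in I$ we have $z_i(\Pi x)=z_i(x)$, and $L_iz_i=0$. For $i\notin I$ we have $(\Pi x)_i\le0\le(\Pi x)_{i-1}$, because $i$ is the lowest index of a free cluster while $i-1$ is $0$ or the highest index of a cluster. So the last sum is nonpositive. Thus, for some $b>0$,
\[
2V\cll V\le\cll(V^2)\le2\,\Pi x\cdot\cll x+\Lambda\le-2bV+\Lambda .
\]
In particular $\cll V\le-b/2$ when $V\ge\Lambda/b$.

Jumps change $V$ by at most $1$, so $\cll e^{sV}\le se^{sV}(\cll V+s\Lambda)$ for $0<s\le1$. With $s=\min(1,b/(4\Lambda))$ we get $\cll e^{sV}\le-(sb/4)e^{sV}+C$ for some constant $C$. Dynkin's formula then gives $\sup_t\EE e^{sV(X^n(t))}<\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{unstable}.}
The jump rates of the gap process depend only on which gaps vanish. The process therefore extends to the compact space $\bar S\doteq\{0,1,\dots,\infty\}^K$, with infinite gaps staying infinite, and $P\doteq\mathrm{Id}+\cll/\Lambda$ is a Feller kernel on $\bar S$. The law $m_t$ of $Z^n(t/n)$ is that of the $P$-chain after $N_t$ steps, where $N_t$ is an independent Poisson variable with mean $\Lambda t$. Hence
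\[
\|m_tP-m_t\|_{\TV}\le\|\mathrm{Law}(N_t+1)-\mathrm{Law}(N_t)\|_{\TV}\to0\qquad\text{as }t\to\infty,
\]
and every weak limit point $m$ of $m_t$ as $t\to\infty$ is stationary.

For $J\subset[K]$ let $S_J$ be the set of states whose infinite gaps are exactly those in $J$. These sets partition $\bar S$, and the chain cannot leave any of them. Cut $[K]$ into intervals by starting a new interval at each element of $J$. On $S_J$ these intervals evolve independently. An interval that starts in $J$ evolves as a free system, and if $1\notin J$ the first interval evolves as the system of Section \ref{model}. In particular, the chain on the countable set $S_J$ is irreducible.

Suppose that $m(S_J)>0$. Then $m_J\doteq m(\cdot\,|\,S_J)$ is stationary and charges every point of $S_J$. Lemma \ref{tight} shows that $J\cap I=\emptyset$. We claim that $J=[K]\setminus I$.

If not, take $i\notin I\cup J$, and let $\{l,\dots,r\}$ be the interval containing $i$. Then $\theta_i^\circ=\theta^\circ_{r+1}=0$, and $L_{r+1}=0$ on $S_J$. Write $\bar x_{[p,q]}$ for the average of $x_p,\dots,x_q$. There are two cases.
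\begin{itemize}
\item If $l=1\notin J$, let $f\doteq\bar x_{[i,r]}$. By \eqref{drift},
\[
\cll f=\frac{\bar v_{[i,r]}}{\sqrt n}+\frac{L_i}{r-i+1}.
\]
\item If $l\in J$, then $l<i$, $\theta^\circ_l=0$ and $L_l=0$. Let $f\doteq\bar x_{[i,r]}-\bar x_{[l,i-1]}$, understood as a linear function of the gaps $z_{l+1},\dots,z_r$. By \eqref{drift},
\[
\cll f=\frac{\bar v_{[i,r]}-\bar v_{[l,i-1]}}{\sqrt n}+\frac{L_i}{r-i+1}+\frac{L_i}{i-l}.
\]
\end{itemize}
In both cases $f$ is a function of the finite gaps and has bounded jumps, so $m_J(\cll f)=0$. But $v\in\WW$, so $\cll f\ge L_i/K$, and $m_J(L_i)\ge m_J(z_i=0)>0$. This contradiction proves the claim.

Every limit point $m$ is thus the unique stationary law on $S_{[K]\setminus I}$, which is the product of the stationary laws of the clusters. So $m_t$ converges weakly to this law. This proves (i). It also proves the convergence in (ii), since weak convergence on a countable discrete space implies convergence in total variation.

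It remains to bound the entropy. If $l$ is the first index of a free cluster, then the fractional part of $Y_l^{n,\circ}$ is uniform and independent of the earlier gaps. The gaps of $\lfloor Y^{n,\circ}\rfloor$ inside that cluster depend only on this fractional part and on the exponential gaps of the cluster. Hence $\nu^n_I$ is the product over clusters of the reference laws in Theorem \ref{main} and Proposition \ref{free}, written in terms of gaps. Relative entropy is additive over products, so
\[
H(\pi^n_I|\nu^n_I)\le\sum_{\text{clusters }B}\frac{2|\eps_B|^2}{6(1-\delta)^2}=2D .
\]
This completes the proof. \qed

\end{document}
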